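\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Gabs}{\mathrm{G}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Tchebotarev theorems without good reduction]{Tchebotarev theorems for function fields without good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Checcoli and D\`ebes proved that, at a good place with a finite or suitable PAC residue field, every cyclic subgroup of the group of a regular Galois extension of function fields comes from an unramified local specialization. We drop the reduction hypothesis. In any dimension, and with wild ramification allowed, the cyclic subgroups that occur are exactly those that fix a valuation above the place. We determine all the families of subgroups obtained in this way from covers of the line. In particular $\Qq_p$ is not a Tchebotarev field, which answers their question. For the trivial localization set, we show that a discretely valued field is Tchebotarev if and only if it is not henselian, and we give a version for valuations of any rank.
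\end{abstract}

\maketitle

\section{Introduction}

This paper is about necessary and sufficient conditions for the existence part of the Tchebotarev theorem to hold in a function field extension.

Let $B$ be a smooth projective variety over a field $K$ and $F/K(B)$ a finite regular Galois extension of group $G$. Let $\M$ be a set of discrete valuations of $K$, which may include the trivial valuation $0$. Following Checcoli and D\`ebes \cite{CD}, the extension has the \emph{Tchebotarev existence property} if each cyclic subgroup of $G$ is the group of an unramified specialization over a finite extension of some completion $K_v$, $v\in\M$. The field $K$ is \emph{Tchebotarev} if this always holds for $B=\Pp^1$.

Their main theorem \cite[theorem 3.1]{CD} gives three sufficient conditions. In two of them $\M=\{0\}$, and $K$ is finite, or PAC with cyclic extensions of all degrees. In the third, $\M$ contains a place $v$ whose residue field is perfect and of one of these two kinds, and which is \emph{good}: $B$ has a smooth model, the residue characteristic does not divide $|G|$, the branch divisor has normal crossings on the model, and there is no vertical ramification. They ask whether ``good'' can be omitted over $p$-adic fields \cite[\S 3.1.3]{CD}.

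We replace goodness by an exact criterion (theorem \ref{thm:local}). For a class of residue fields that contains theirs and all hilbertian fields,
\smallskip

\noindent
\emph{an element $g\in G$ generates the group of an unramified specialization at $v$ if and only if it fixes a valuation of $FK_v$ extending $v$.}
\smallskip

\noindent
For covers of $\Pp^1$ over $K_v$, the set of such elements can be any generating set stable under conjugation and powers (theorem \ref{thm:sets}). So their question has a negative answer for every group $G$ except the cyclic groups of prime power order. The criterion also tells which sets $\M$ of such places make $K$ Tchebotarev (theorem \ref{thm:M}).

In \S\ref{sec:hensel} we turn to $\M=\{0\}$. Besides the finite and PAC cases, \cite[proposition 4.3]{CD} covers countable hilbertian fields. We prove (theorem \ref{thm:discrete}):
\smallskip

\noindent
\emph{a field with a non trivial discrete valuation $v$ is Tchebotarev for $\M=\{0\}$ if and only if $v$ is not henselian, and then every subgroup of $G$, cyclic or not, is the group of a specialization over a finite extension.}
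\smallskip

\noindent
More generally, theorem \ref{thm:hensel} decides whether $K$ is Tchebotarev as soon as it has one non trivial valuation whose henselization is neither separably closed nor real closed. We do not obtain a classification of all fields; what is missing is isolated in \S\ref{sec:final}. The \emph{strict} property of \cite{CD}, where finite extensions are forbidden, is not considered here.

Several earlier works are close to ours. Loops in the reduction graph of a curve are known to produce completely split covers, by Saito \cite{Sa} and Harbater, Hartmann and Krashen \cite{HHK}. This is the mechanism behind our counter-examples. Pop and Stix \cite{PS} relate sections of fundamental groups of $p$-adic curves to fixed valuations. Asvin G, Wei and Yin \cite{GWY} compute $p$-adic splitting densities for maps between smooth proper models. Over number fields, Kadets and Neftin \cite[appendix A]{KN} realize every subgroup of $G$ at a closed point.

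Our proofs use twisting as in \cite{DG} and \cite{CD}, the classical field crossing argument, de Jong's alterations and Harbater's patching. Prescribing most of the points of a divisor and then approximating, as in lemma \ref{lem:split}, is an idea borrowed from proofs of local-global principles; see \cite{HP}, \cite{MB}.

\section{Frobenius sets}

\subsection{Preliminaries}

\subsubsection{Conventions}
We write $\Gabs_k=\Aut(\overline k/k)$. Varieties are geometrically integral. Valuations are Krull valuations, up to equivalence. A field is \emph{henselian} if it is so for some non trivial valuation. Unramified extensions have separable residue extensions.

A \emph{localization set} of $K$ is a non-empty set $\M$ of discrete valuations, the trivial one being allowed. The completion at $v$ is $K_v$, its valuation ring is $A_v$ and its residue field is $\kappa_v$. We put $K_0=K$.

\subsubsection{Specializations}
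Throughout, $B$ is a smooth projective $K$-variety of dimension $d>0$, and $F/K(B)$ is a finite Galois extension of group $G$, regular over $K$. Let $X\to B$ be the normalization of $B$ in $F$. It is \'etale above the complement $U$ of the branch locus.

Let $k\supset K$ be a field, $t\in U(k)$, and $x\in X(k^\sep)$ a point above $t$, viewed as an evaluation map on functions. The rule
$$\tau\circ x=x\circ\rho_x(\tau)$$
defines a homomorphism $\rho_x:\Gabs_k\to G$. Its image is the \emph{Frobenius subgroup} at $t$, and the extension of $k$ cut out by $\rho_x$ is the \emph{specialization} at $t$. The other choices of $x$ give the conjugates of $\rho_x$.

\begin{definition}
The \emph{Frobenius set} $\Fr_v(F)$ is the set of $g\in G$ such that $\langle g\rangle$ is a Frobenius subgroup at some $t\in U(k)$, where $k/K_v$ is finite and the specialization is unramified. The last condition is void for $v=0$.
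\end{definition}

This set is stable under conjugation. It is stable under powers, as one sees by enlarging $k$ inside the specialization. The Tchebotarev existence property means that $G=\bigcup_{v\in\M}\Fr_v(F)$.

\subsubsection{Twisting}
Fix a non-empty $G$-stable affine open subset $V\subset X$ lying above $U$. Let $k\supset K$, let $E/k$ be finite Galois and let $\varphi:\Gal(E/k)\to G$ be a homomorphism. Descending $V_E$ along the automorphisms $\varphi(\tau)\otimes\tau$ of its coordinate ring gives a $k$-variety $V^\varphi$. A point of $V^\varphi$ over a field $k'\supset k$ is a point $x$ of $V$ such that $\tau\circ x=x\circ\varphi(\tau|_E)$ for all $\tau\in\Gabs_{k'}$. Hence the following form of the twisting lemma of \cite{DG}:
\smallskip

\noindent
(Tw) \emph{if $k'$ is linearly disjoint from $E$ over $k$ and $V^\varphi(k')\neq\emptyset$, then some $t\in U(k')$ has Frobenius subgroup $\mathrm{Im}(\varphi)$ and specialization contained in $Ek'$.}

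\subsection{Cyclically PAC fields}

\begin{definition}
A field $K$ is \emph{cyclically PAC} if, for every finite extension $k/K$ and every finite cyclic extension $E/k$, each $k$-variety has a point over some finite separable extension of $k$ linearly disjoint from $E$. It is \emph{admissible} if moreover $K$ has a cyclic extension of every degree.
\end{definition}

\begin{example}\label{ex:admissible}
(a) Finite fields are admissible: by the Lang-Weil estimates, a variety has points over the extensions of all large prime degrees.

(b) PAC fields, perfect or not, are cyclically PAC, because their finite extensions are PAC \cite[\S 11.2]{FJ}.

(c) Hilbertian fields are admissible. A $k$-variety is birational to a hypersurface $P(\mathbf T,Y)=0$, with $P$ absolutely irreducible and separable in $Y$, and $P(\mathbf t,Y)$ is irreducible over $E$ for a Zariski-dense set of $k$-points $\mathbf t$ \cite[\S\S 12.2--12.3]{FJ}. Cyclic extensions are provided by \cite[\S 16.3]{FJ}.
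\end{example}

Theorem \ref{thm:hensel} will give many more cyclically PAC fields. The next statement is immediate from (Tw).

\begin{proposition}\label{prop:trivial}
If $K$ is cyclically PAC, an element of $G$ of order $n$ is in $\Fr_0(F)$ if and only if $\Zz/n\Zz$ is a quotient of an open subgroup of $\Gabs_K$.
\end{proposition}

\section{Places with arbitrary reduction}

\subsection{Main statements}

\subsubsection{The criterion}
Let $k$ be complete for a non trivial discrete valuation. A valuation of the function field of a $d$-dimensional $k$-variety is \emph{divisorial} if it extends that of $k$ and the residue extension has transcendence degree $d$.

\begin{theorem}\label{thm:local}
Let $v$ be a non trivial discrete valuation of $K$ with admissible residue field. For $g\in G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $g\in\Fr_v(F)$;
\item[(ii)] $g$ lies in a Frobenius subgroup at some $t\in U(k)$ with $k/K_v$ finite, the specialization being allowed to ramify;
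\item[(iii)] $g$ fixes a valuation of $FK_v$ extending that of $K_v$;
\item[(iv)] $g$ fixes a divisorial valuation of $FK_v$.
\end{enumerate}
If $FK_v$ is the function field of a regular, proper and flat $A_v$-scheme to which the action of $G$ extends, they are also equivalent to:
\begin{enumerate}
\item[(v)] $g$ fixes a scheme-theoretic point of its special fiber.
\end{enumerate}
\end{theorem}

The proof is in \S\ref{ssec:proof-local}.

\begin{corollary}\label{cor:sufficient}
For $v$ as above, $\Fr_v(F)=G$ in each of these cases:
\begin{enumerate}
\item[(a)] some valuation of $K_v(B)$ extending that of $K_v$ has only one extension to $FK_v$;
\item[(b)] $B$ is a curve and, over some finite extension of $K_v$, the field $F$ has a smooth projective model whose Jacobian has good reduction.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), condition (iii) holds for all $g$. In case (b), mark a finite $G$-stable set of at least three points. Over a finite extension, the marked curve has a stable model, and $G$ acts on the minimal desingularization of this model. The dual graph of the geometric special fiber is a tree, since the toric rank is zero \cite[\S 9.2]{BLR}. So $G$ fixes a vertex or an edge, hence a point of the special fiber. The order of vanishing at this point restricts to a valuation as in (iii).
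\end{proof}

At a good place the reduced cover is irreducible \cite[\S 3.2.1]{CD}, so (a) applies. Thus corollary \ref{cor:sufficient} and proposition \ref{prop:trivial} contain \cite[theorem 3.1]{CD}.

\subsubsection{The possible Frobenius sets}
We begin with an explicit answer to the question of Checcoli and D\`ebes: take $K=\Qq_p$ and $\pi=p$ below.

\begin{example}\label{ex:klein}
Let $K$ be any field and $\pi\in K^\times$. Put $F_\pi=K(T,y,z)$, where
$$y^2-y=\pi T,\qquad z^2-z=\pi/T.$$
The first equation ramifies at $\infty$ and not at $0$, and the second at $0$ and not at $\infty$. So $F_\pi/K(T)$ is regular of group $(\Zz/2\Zz)^2$. Let $g_\pi$ be the automorphism $(y,z)\mapsto(1-y,1-z)$.

Let $k\supset K$ carry a henselian valuation $v$, of any rank, with $v(\pi)>0$. For $t\in k^\times$, one of $\pi t$ and $\pi/t$ has positive valuation. By Hensel's lemma the corresponding equation has two distinct roots in $k$. So every Frobenius subgroup over $k$ fixes $y$ or $z$, and none contains $g_\pi$.
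\end{example}

\begin{theorem}\label{thm:sets}
Let $K$ be complete for a non trivial discrete valuation $v$ with admissible residue field, and let $G$ be a finite group. A subset $S\subset G$ equals $\Fr_v(F)$ for some regular Galois extension $F/K(T)$ of group $G$ if and only if $S$ contains $1$, is stable under conjugation and powers, and generates $G$.
\end{theorem}

\begin{corollary}
For such a field $K$ and $\M=\{v\}$, all regular Galois extensions $F/K(T)$ of group $G$ have the Tchebotarev existence property if and only if $G$ is cyclic of prime power order.
\end{corollary}

\begin{proof}
We may assume $G\ne1$. If $G$ is cyclic of prime power order, every generating set contains a generator, so $S=G$ in theorem \ref{thm:sets}.

Conversely, suppose $S=G$ is the only possibility. For a maximal cyclic subgroup $C$, let $\Omega_C$ be the set of generators of the conjugates of $C$. Its complement contains $1$ and is stable under conjugation and powers, so it lies in a proper subgroup. Thus $|\Omega_C|\geq|G|/2$. Non-conjugate subgroups $C$ give disjoint subsets of $G\setminus\{1\}$, so there is only one conjugacy class of them. Then $G$ is the union of the conjugates of $C$, which forces $G=C$. Finally the elements of prime power order form a set $S$ as in the theorem, so $|G|$ is a prime power.
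\end{proof}

\subsubsection{Localization sets}

\begin{theorem}\label{thm:M}
Let $\M$ consist of non trivial discrete valuations with admissible residue fields. Then $K$ is Tchebotarev for $\M$ if and only if every finite subset of $K$ is integral at some $v\in\M$. In that case every finite regular Galois extension $F/K(B)$ has the Tchebotarev existence property.
\end{theorem}

This removes the hypotheses on the branch locus and on the characteristic from \cite[corollary 3.2 (c1), (c2)]{CD}. It also shows that for $K=\kappa(x)$ with $\kappa$ finite, that corollary must be read with an infinite set of places: those of degree one do not suffice.

\subsection{Proof of theorem \ref{thm:local}}\label{ssec:proof-local}
We may assume $K=K_v$.

\subsubsection{From points to valuations}
Clearly (i) implies (ii). Assume (ii), say $g=\rho_x(\tau)$. Then $g$ fixes the closed point $\xi$ of $X_k$ defined by $x$. Since the cover is \'etale there, a regular system of parameters of $B_k$ at $t$ is a regular system of parameters at $\xi$, and its members are fixed by $g$. So $g$ fixes the associated lexicographic valuation of $Fk$, which is trivial on $k$ and has residue field $k(\xi)$. Compose it with the unique extension of $v$ to $k(\xi)$ and restrict to $F$. This gives (iii).

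\subsubsection{From valuations to divisorial valuations}
Let $\xi$ be a point of the special fiber of a regular integral scheme, proper and flat of relative dimension $d$ over $A_v$. Let $c\geq1$ be the dimension of its local ring. By the dimension formula, $\kappa(\xi)$ has transcendence degree $d+1-c$ over $\kappa_v$. The order of vanishing $\mathrm{ord}_\xi$ is a valuation extending $v$, and its residue field is purely transcendental of degree $c-1$ over $\kappa(\xi)$. That residue field therefore has transcendence degree $d$ over $\kappa_v$. This proves (v) $\Rightarrow$ (iv). Taking the center of a valuation proves (iii) $\Rightarrow$ (v).

To prove (iii) $\Rightarrow$ (iv) in general, let $\mathcal X$ be the normalization in $F$ of a projective flat model of $B$ over $A_v$. We use the following result \cite[theorem 5.13 and corollary 5.15]{dJ2}.
\smallskip

\noindent
(de Jong's theorem) \emph{There are a regular integral scheme $\mathcal X'$ with an action of a finite group $G'$, an epimorphism $G'\to G$ with kernel $N$, and an equivariant, proper, surjective and generically finite morphism $\mathcal X'\to\mathcal X$, such that $(F')^N/F$ is purely inseparable, where $F'$ is the function field of $\mathcal X'$.}
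\smallskip

Suppose $g$ fixes $w$ as in (iii), and let $w'$ extend $w$ to $F'$. The group $N$ is transitive on the extensions of $w$. So some lift $g'\in G'$ of $g$ fixes $w'$. Then $g'$ fixes the center $\xi$ of $w'$ on $\mathcal X'$, which lies in the special fiber, and hence fixes $\mathrm{ord}_\xi$. As $F'/F$ is finite, the restriction of $\mathrm{ord}_\xi$ to $F$ is divisorial. It is fixed by $g$.

\subsubsection{Smooth valuations}
Let $k/K$ be finite, with valuation ring $A$ and residue field $\kappa$. Let $W$ be a $k$-variety of dimension $d$ and $w$ a divisorial valuation of $k(W)$, with ring $\Oo_w$ and residue field $\Phi$. Lift a transcendence basis of $\Phi/\kappa$ to $t_1,\ldots,t_d$. Then $w$ extends the Gauss valuation of $k(t_1,\ldots,t_d)$. So $w$ is discrete, and $\Oo_w$ is a localization of the normalization of $A[t_1,\ldots,t_d]$ in $k(W)$. This normalization is of finite type over $A$, since $A$ is excellent.

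Call $w$ \emph{smooth} if its ramification index over $k$ is $1$ and $\Phi/\kappa$ is regular.

\begin{lemma}\label{lem:smooth}
{\rm (a)} If $w$ is smooth and $k'/k$ is finite, then $w$ has a unique extension to $k'(W)$, and it is smooth over $k'$.

{\rm (b)} For any divisorial $w$, there is a finite normal extension $k'/k$ such that $w$ has a smooth extension to $k'(W)$.

{\rm (c)} If $w$ is smooth, some non-empty open subset of $W$ is the generic fiber of a smooth $A$-scheme whose special fiber is a $\kappa$-variety.
\end{lemma}

\begin{proof}
Write $A'$ and $\kappa'$ for the valuation ring and residue field of $k'$.

(a) The ring $\Oo_w\otimes_AA'$ is finite over $\Oo_w$ and has fraction field $k'(W)$. Its quotient by a uniformizer of $A'$ is $\Phi\otimes_\kappa\kappa'$, which is a field, regular over $\kappa'$. So it is a discrete valuation ring, and (a) follows.

(b) By Epp's theorem \cite{Ep}, in the form \cite[lemma 2.13]{dJ1}, there is a finite extension $k'/k$ over which the extensions of $w$ have ramification index $1$ and separable residue extension. Choose one, with residue field $\Phi'$. The algebraic closure $\lambda$ of $\kappa'$ in $\Phi'$ is finite and separable over $\kappa'$. Over the unramified extension of $k'$ with residue field $\lambda$, the factor $\Phi'$ of $\Phi'\otimes_{\kappa'}\lambda$ corresponds to a smooth extension of $w$. Now pass to a normal closure, using (a).

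(c) The ring $\Oo_w$ is the local ring of an integral affine scheme, flat and of finite type over $A$, at a generic point $\eta$ of the special fiber. This scheme is smooth at $\eta$. Remove the non-smooth locus and the other components of the special fiber. Choose a dense open subset of the generic fiber isomorphic to an open subset of $W$, and remove the closure of its complement in the generic fiber. None of the removed sets contains $\eta$.
\end{proof}

\subsubsection{From divisorial valuations to unramified points}
It remains to prove (iv) $\Rightarrow$ (i). Let $g$ fix the divisorial valuation $w$. The extension needed to make $w$ smooth may be ramified. The strategy is to enlarge the base field until this extension becomes unramified, and then to twist.

Lemma \ref{lem:smooth} (b) gives a finite normal extension $k'/K$ and a smooth extension $w'$ of $w$ to $Fk'$. Let $k$ be the fixed field of $\Aut(k'/K)$. As $k/K$ is purely inseparable, $w$ has a unique extension to $Fk$. The group $\Gal(k'/k)$ is transitive on the extensions of $w$ to $Fk'$. So $g\otimes\tau$ fixes $w'$ for some $\tau\in\Gal(k'/k)$. Put
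$$m=[k':k],\qquad n=m\cdot\mathrm{ord}(g).$$

Since $\kappa_v$ is admissible, $k$ has an unramified cyclic extension $L$ of degree $mn$. Identify its group with $\Zz/mn\Zz$. The restrictions to $L$ of the lifts of $\tau$ to $k'L$ form a coset of $\Gal(L/L\cap k')$, a subgroup of index dividing $m$. They thus include a full residue class modulo $m$. By the Chinese remainder theorem, this class contains an integer $b$ with $\mathrm{ord}_\ell(b)\leq\mathrm{ord}_\ell(m)$ for every prime $\ell\mid mn$. The order of $b$ in $\Zz/mn\Zz$ is a multiple of $n$. Choose a lift $\sigma\in\Gal(k'L/k)$ of $\tau$ restricting to $b$.

Let $k_1$ be the fixed field of $\sigma$. The extension $k'L/k_1$ is cyclic, and its subextension $Lk_1/k_1$ is unramified of degree divisible by $n$. So the unique subextension $E/k_1$ of degree $n$ is unramified. It contains $k'$, because $[k'k_1:k_1]$ divides $m$.

Define $\varphi:\Gal(E/k_1)\to\langle g\rangle$ by $\varphi(\sigma)=g$. The function field of $V^\varphi$ is the fixed field of $g\otimes\sigma$ in $FE$. By lemma \ref{lem:smooth} (a), $w'$ has a unique extension to $FE$, which is smooth. By uniqueness it is fixed by $g\otimes\sigma$. Let $\Oo$ be its ring and $\widetilde\Oo=\Oo\cap k_1(V^\varphi)$.

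Let $A_1\subset A_E$ be the valuation rings of $k_1\subset E$, with residue fields $\kappa_1\subset\kappa_E$. Let $\pi$ be a uniformizer of $k_1$. As $A_E/A_1$ is \'etale and Galois, descent gives $\Oo=\widetilde\Oo\otimes_{A_1}A_E$. Hence
$$(\widetilde\Oo/\pi\widetilde\Oo)\otimes_{\kappa_1}\kappa_E=\Oo/\pi\Oo.$$
The right side is a regular field extension of $\kappa_E$ of transcendence degree $d$. So $\widetilde\Oo$ defines a smooth divisorial valuation of $k_1(V^\varphi)$.

Apply lemma \ref{lem:smooth} (c) to it. Since $\kappa_v$ is cyclically PAC, the special fiber has a point over a finite separable extension $\kappa_2/\kappa_1$ linearly disjoint from $\kappa_E$. Let $k_2/k_1$ be the corresponding unramified extension; it is linearly disjoint from $E$. By Hensel's lemma $V^\varphi(k_2)\neq\emptyset$. By (Tw), some $t\in U(k_2)$ has Frobenius subgroup $\langle g\rangle$ and specialization contained in the unramified extension $Ek_2/k_2$. \qed

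\subsection{Proof of theorem \ref{thm:sets}}
Here $X$ is a normal curve. If $g$ fixes a closed point of $X$, ramified or not, then it fixes the composite of the valuation at this point with the extension of $v$ to the residue field. By theorem \ref{thm:local}:
\smallskip

\noindent
(*) \emph{the stabilizer of every closed point of $X$ is contained in $\Fr_v(F)$.}

\subsubsection{Necessity}
Only the generation property needs proof. Let $N$ be the normal subgroup generated by $\Fr_v(F)$. By (*), the cover $X/N\to\Pp^1$ is \'etale. It is geometrically connected, so $N=G$.

\subsubsection{Cyclic covers}
We first show that each finite cyclic group $C$ is the group of a regular cover of $\Pp^1_K$ that is totally split above $\infty$ and totally ramified above some point of $\Pp^1(K^\sep)$.

Each non trivial Sylow subgroup $C_\ell$ is the group of a regular cover of $\Pp^1$ over the prime field \cite[\S 16.3]{FJ}. Its subcover of degree $\ell$ ramifies somewhere, so the cover is totally ramified above some $\beta_\ell\in\Pp^1(K^\sep)$. After a change of coordinate over $K$, we have $\beta_\ell\neq\infty$. Choose $\alpha\in K^\sep$ such that $K(\alpha)$ contains all the $\beta_\ell$. Choose $r_\ell\in K[T]$ with $r_\ell(\alpha)=\beta_\ell$. Adding the minimal polynomial of $\alpha$ if necessary, we get $r_\ell'(\alpha)\ne0$.

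The compositum of the pull-backs by the $r_\ell$ has group $C$. It is totally ramified above $\alpha$, and hence regular. As $C$ is abelian, twisting by $\rho_x$, for $x$ above an unbranched rational point, gives a $C$-cover totally split above that point. Move the point to $\infty$.

\subsubsection{Sufficiency}
We use Harbater's construction \cite{Ha} in its rigid analytic form \cite{Li}. Let $C_1,\ldots,C_r$ be the cyclic subgroups contained in $S$, and let $Y_i\to\Pp^1$ be a $C_i$-cover as above. Choose distinct $c_1,\ldots,c_r\in K$, and $\varepsilon\in K^\times$ with $|\varepsilon|<|c_i-c_j|$ for $i\neq j$. Cover the line by the affinoids
$$\Delta_i=\{|T-c_i|\leq|\varepsilon|\},\qquad
\Delta_0=\{|T-c_i|\geq|\varepsilon|\ \text{for all } i\}.$$
Each $Y_i$ is analytically trivial over a disc around $\infty$. After an affine substitution, it is trivial over $\{|T-c_i|\geq|\varepsilon|\}$.

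Glue the trivial $G$-cover of $\Delta_0$ to the covers $\mathrm{Ind}_{C_i}^G(Y_i|_{\Delta_i})$ along the circles $\Delta_0\cap\Delta_i$, using these trivializations. By rigid GAGA, the result is a normal algebraic $G$-cover $X\to\Pp^1_K$. Each $Y_i|_{\Delta_i}$ has a totally ramified point and so is connected. Hence the component of $X$ containing the identity sheet over $\Delta_0$ is stable under all the $C_i$. They generate $G$, so $X$ is connected. It has unramified rational points, so its function field $F$ is regular over $K$.

By construction, the stabilizer of a closed point of $X$ is conjugate to a subgroup of some $C_i$. So $\Fr_v(F)\subset S$. Each $C_i$ fixes a closed point, so $S\subset\Fr_v(F)$ by (*). \qed

\subsection{Proof of theorem \ref{thm:M}}
Assume the integrality condition. The variety $V$, with its $G$-action, extends to a smooth scheme with geometrically integral fibers over a finitely generated subring $R\subset K$. Choose $v\in\M$ with $R\subset A_v$. The generic point of the special fiber over $A_v$ defines a valuation of $FK_v$ fixed by $G$. By theorem \ref{thm:local}, $\Fr_v(F)=G$.

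If the condition fails, there are $\pi_1,\ldots,\pi_r\in K^\times$ such that each $v\in\M$ has $v(\pi_i)>0$ for some $i$. As $K$ is infinite, we can move the extensions $F_{\pi_i}$ of example \ref{ex:klein} by automorphisms of $\Pp^1_K$ so that their branch loci are disjoint. Their compositum $F$ is then regular of group $(\Zz/2\Zz)^{2r}$. By that example, $(g_{\pi_1},\ldots,g_{\pi_r})$ lies in no $\Fr_v(F)$ with $v\in\M$. \qed

\section{Tchebotarev versus Hensel}\label{sec:hensel}

\subsection{Main statements}
A field $K$ that is Tchebotarev for $\M=\{0\}$ satisfies two conditions:
\smallskip

\noindent
(non-H) \emph{$K$ is not henselian;}

\noindent
(Cyc) \emph{every finite cyclic group is a quotient of an open subgroup of $\Gabs_K$.}
\smallskip

\noindent
The first follows from example \ref{ex:klein}. The second, noted in \cite[\S 4.2.1]{CD}, holds because cyclic groups have regular realizations over $K$.

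\begin{theorem}\label{thm:hensel}
Assume that $K$ has a non trivial valuation whose henselization is neither separably closed nor real closed.
\begin{enumerate}
\item[(a)] If {\rm (non-H)} holds, then $K$ is cyclically PAC.
\item[(b)] $K$ is Tchebotarev for $\M=\{0\}$ if and only if {\rm (non-H)} and {\rm (Cyc)} hold. In that case every finite regular Galois extension $F/K(B)$ has the Tchebotarev existence property.
\end{enumerate}
\end{theorem}

For discrete valuations no condition on $\Gabs_K$ is needed, and the conclusion is of Hilbert type.

\begin{theorem}\label{thm:discrete}
Let $v$ be a non trivial discrete valuation of $K$, with any residue field. The following are equivalent:
\begin{enumerate}
\item[(i)] $v$ is not henselian;
\item[(ii)] $K$ is Tchebotarev for $\M=\{0\}$;
\item[(iii)] $K$ is Tchebotarev for some localization set;
\item[(iv)] for every finite regular Galois extension $F/K(B)$, every subgroup of $G$ is a Frobenius subgroup at a point of $U$ over a finite separable extension of $K$.
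\end{enumerate}
\end{theorem}

This also settles all localization sets that strictly contain $\{0\}$. For an example, let $K$ be the intersection in $\overline\Qq$ of henselizations of $\Qq$ at two different primes. It has two discrete valuations, so neither is henselian (see \S\ref{ssec:proof-discrete}), and (iv) holds. Yet no finite extension of $K$ is hilbertian, as $\Gabs_K$ is finitely generated, and none is PAC, as PAC fields have no non trivial discrete valuation \cite[\S 11.5]{FJ}.

\subsection{Two lemmas}
We refer to \cite{EP} for valuation theory. For a valuation $w$ of $\overline K$, let $Z_w\subset\Gabs_K$ be its stabilizer. This is the absolute Galois group of the henselization $K^h$, and it maps onto that of the residue field of $K$. Distinct conjugates of $w$ are incomparable, while the coarsenings of $w$ form a chain. It follows that $Z_w\subset Z_u$ for each coarsening $u$ of $w$. Two valuations are \emph{independent} if they have no common non trivial coarsening. We use the theorem of F.~K.~Schmidt \cite[\S 4.4]{EP} in this form:
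\smallskip

\noindent
(Sch) \emph{for any field $L$, an element of $\Gabs_L$ that fixes two independent non trivial valuations of $\overline L$ is the identity.}
\smallskip

The first lemma is standard.

\begin{lemma}\label{lem:dense}
If $w$ is non trivial and its distinct $\Gabs_K$-conjugates are pairwise independent, then every finite extension $k$ of $K$ is dense in its henselization $k^h$ at $w$.
\end{lemma}

\begin{proof}
Let $a\in k^h$ and $L=k(a)$. Consider the valuations $w\circ\iota$ of $L$, for the $k$-embeddings $\iota:L\to\overline K$. Any two are equal or independent, since dependent valuations of $L$ have dependent extensions to $\overline K$. If $w\circ\iota=w|_L$, then $\iota$ extends to an element of $\Gabs_k$ fixing $w$, so $\iota$ is the inclusion. By the approximation theorem, some $b\in L$ is as close as we wish to $a$ at $w$ and to $0$ at the other valuations. Then $\mathrm{Tr}_{L/k}(b)$ is close to $a$.
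\end{proof}

Over an infinite field $k$, a variety $W$ of positive dimension contains a geometrically integral curve, by Bertini's theorem \cite[\S 10.5]{FJ}. So there is an absolutely irreducible $P\in k[Y_1,Y_2]$ such that all but finitely many zeros $z$ of $P$ give points of $W$ over $k(z)$. We call $P$ a \emph{plane equation} for $W$. The next lemma is the main step.

\begin{lemma}\label{lem:split}
Let $w$ be a non trivial valuation of $\overline k$. Let $k^h$ and $\kappa$ be the henselization and the residue field of $k$. Let $P\in k[Y_1,Y_2]$ be absolutely irreducible of degree $\delta$. Assume one of the following:
\begin{enumerate}
\item[(I)] $k$ is dense in $k^h$, and $\Gabs_{k^h}$ is infinite;
\item[(II)] $P$ has integral coefficients, its reduction is absolutely irreducible of degree $\delta$, and $\Gabs_\kappa$ is infinite.
\end{enumerate}
Then $P$ has infinitely many zeros $z$ over $k^\sep$ such that $k(z)$ is linearly disjoint from every finite Galois extension $E/k$ contained in $k^h$.
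\end{lemma}

\begin{proof}
We construct zeros $z$ with more than half of their conjugates in a single orbit of $\Gabs_{k^h}$. In case (I) put $\Lambda=k^h$ and $P_0=P$. In case (II) put $\Lambda=\kappa$ and let $P_0$ be the reduction of $P$.

One of the two coordinates is a separating function on the curve $P_0=0$. Since $\Gabs_\Lambda$ is infinite, we can give it separable values of arbitrarily large degree. So $P_0$ has zeros $a$ over $\Lambda^\sep$ with $e=[\Lambda(a):\Lambda]$ arbitrarily large. Take $e>\delta^2+\delta$ and put $m=\lfloor e/\delta\rfloor+\delta+1$. Then
$$e+\delta^2<m\delta<2e.$$
The polynomials of degree at most $m$, modulo the multiples of $P_0$, form a $\Lambda$-vector space of dimension $m\delta-\delta(\delta-3)/2>e$. So some $Q_0\in\Lambda[Y_1,Y_2]$ of degree at most $m$, not divisible by $P_0$, vanishes at $a$.

The curves $P_0=0$ and $Q_0=0$ meet with the same multiplicity at the $e$ conjugates of $a$. As $m\delta<2e$, B\'ezout's theorem shows that this multiplicity is $1$. So the Jacobian determinant of $(P_0,Q_0)$ is non-zero at $a$.

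In case (I), choose $Q\in k[Y_1,Y_2]$ of degree at most $m$ and very close to $Q_0$. By Hensel's lemma in several variables, $P$ and $Q$ have a common zero $z$ close to $a$, with non-zero Jacobian determinant. The group $\Gabs_{k^h}$ preserves $w$. So if $z$ is close enough to $a$, an element of this group that fixes $z$ also fixes $a$.

In case (II), let $Q\in k[Y_1,Y_2]$ be an integral lift of $Q_0$ of degree at most $m$. Hensel's lemma lifts $a$ to a common zero $z$ of $P$ and $Q$, with non-zero Jacobian determinant. The $\Gabs_{k^h}$-orbit of $z$ maps onto the $\Gabs_\kappa$-orbit of $a$.

In both cases $[k^h(z):k^h]\geq e$. The Jacobian condition shows that $z$ is separable over $k$ and that $P\nmid Q$. By B\'ezout's theorem again, $[k(z):k]\leq m\delta<2e$. If $E\subset k^h$ is finite and Galois over $k$, then $[E(z):E]$ divides $[k(z):k]$ and is at least $e$. The two degrees are therefore equal, which is the required disjointness. Letting $e$ grow gives infinitely many $z$.
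\end{proof}

\subsection{Proof of theorem \ref{thm:hensel}}
Part (b) follows from (a), proposition \ref{prop:trivial} and the necessity of the two conditions. To prove (a), fix a finite extension $k/K$, a cyclic extension $E=k(\alpha)$ and a $k$-variety $W$. We may assume $\dim W>0$. The field $k$ is infinite, so $W$ has a plane equation $P$. By hypothesis and the Artin-Schreier theorem, $\overline K$ has a non trivial valuation $w_0$ with $Z_{w_0}$ infinite. Conjugates of valuations are taken under $\Gabs_K$.

\subsubsection{Choice of a valuation}
We choose a non trivial coarsening $w$ of $w_0$, possibly $w_0$ itself, such that lemma \ref{lem:split} applies to $P$ over every finite extension of $k$ and at every conjugate of $w$.
\smallskip

\emph{First case: some non trivial coarsening has pairwise independent conjugates.} Take it for $w$. The group $Z_w\supset Z_{w_0}$ is infinite, so (I) holds by lemma \ref{lem:dense}.
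\smallskip

\emph{Second case: there is no such coarsening.} Let $u$ be a non trivial coarsening of $w_0$. There is $\gamma\in\Gabs_K\setminus Z_u$ such that $u$ and $\gamma u$ have a common non trivial coarsening $u'$. Both $u'$ and $\gamma u'$ coarsen $\gamma u$, so they are comparable, hence equal. Thus $Z_{u'}\supsetneq Z_u$. This has two consequences.

First, $w_0$ has no coarsest non trivial coarsening. So the rings of its non trivial coarsenings have union $\overline K$, and any finite subset of $\overline K^\times$ consists of units at all sufficiently coarse $w$.

Second, $[Z_w:Z_{w_0}]\geq4$ for all sufficiently coarse $w$. An element of $Z_w$ acting trivially on the residue field of $w$ fixes $w_0$. So the absolute Galois group of the residue field of $K$ at $w$ has more than two elements. By the Artin-Schreier theorem it is infinite.

By the Bertini-Noether theorem \cite[\S 9.4]{FJ}, the conditions on $P$ in (II) hold once finitely many given non-zero elements are units. Apply the first consequence to a large finite $\Gabs_K$-stable set. We obtain a non trivial $w$ such that, at every conjugate of $w$, condition (II) holds and the $k$-conjugates of $\alpha$ are integral with distinct residues.

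\subsubsection{Splitting the cyclic extension}
In both cases we have:
\smallskip

\noindent
(**) \emph{if $\tau\in\Gabs_k$ fixes two distinct conjugates of $w$, then $\tau\in\Gabs_E$.}
\smallskip

\noindent
Indeed, let $u$ be the finest common coarsening of the two conjugates. Being incomparable, they induce independent non trivial valuations on the residue field of $u$. By (Sch), $\tau$ acts trivially on that field. In the first case $u$ is trivial, so $\tau=1$. In the second case the conjugates of $\alpha$ have distinct residues at $u$, so $\tau\alpha=\alpha$.

Let $\sigma\in\Gabs_k$ restrict to a generator of $\Gal(E/k)$, and let $C$ be the closed subgroup it generates. We claim that
$$C\cap Z_{w'}\subset\Gabs_E$$
for some conjugate $w'$ of $w$. Suppose this fails for $w$, and pick $\tau\in C\cap Z_w$ outside $\Gabs_E$. It commutes with $\sigma$, so it also fixes $\sigma w$. By (**), $\sigma w=w$, and so $C\subset Z_w$. Since $K$ is not henselian, $w$ has a conjugate $w'\neq w$. The claim holds for $w'$, by (**) again.

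The compact set $(Z_{w'}\cap\Gabs_k)\setminus\Gabs_E$ is disjoint from $C$. It is therefore disjoint from some open subgroup of $\Gabs_k$ containing $C$. Let $k_1/k$ be the corresponding finite separable extension. Since $\sigma$ fixes $k_1$, this field is linearly disjoint from $E$ over $k$. By construction, $Ek_1$ lies in the henselization of $k_1$ at $w'$.

Lemma \ref{lem:split} now gives a point of $W$ over a finite separable extension of $k_1$ linearly disjoint from $Ek_1$. That extension is linearly disjoint from $E$ over $k$. \qed

\subsection{Proof of theorem \ref{thm:discrete}}\label{ssec:proof-discrete}
Clearly (iv) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Note that distinct valuations of rank one are independent. Also, a valuation of $\overline K$ above a non trivial discrete valuation has an infinite stabilizer, because there are separable Eisenstein polynomials of all degrees.

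Suppose $v$ is henselian. Then all of $\Gabs_K$ fixes its extension to $\overline K$. By (Sch), $K$ has no other non trivial discrete valuation. So every localization set is contained in $\{0,v\}$, and example \ref{ex:klein} shows that (iii) fails. This proves (iii) $\Rightarrow$ (i).

Assume (i). Then $v$ has at least two extensions to $\overline K$. Their stabilizers are infinite and, by (Sch), meet trivially. So none of them is open, and $v$ has infinitely many extensions. Choose a finite separable extension $k/K$ with four distinct valuations $v_1,\ldots,v_4$ above $v$.

Embed a given subgroup $H\subset G$ in $S_n$, with $n\geq3$. By weak approximation and Krasner's lemma, there is a monic separable polynomial of degree $n$ over $k$ whose irreducible factors over the four completions have degrees
$$(n),\qquad(n-1,1),\qquad(2,1,\ldots,1),\qquad(1,\ldots,1).$$
Let $E$ be its splitting field. The first three conditions show that $\Gal(E/k)$ is doubly transitive and contains a transposition, so it is $S_n$. The fourth shows that $v_4$ splits completely in $E$.

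Put $k_1=E^H$ and let $\varphi:\Gal(E/k_1)\to H\subset G$ be the identity map of $H$. The field $E$ lies in the henselization of $k_1$ at an extension of $v_4$, and condition (I) holds there by lemma \ref{lem:dense}. Apply lemma \ref{lem:split} to a plane equation for $V^\varphi$. Then (Tw) gives (iv). \qed

\section{Two final remarks}\label{sec:final}

\subsection{The remaining fields}
One would like to know whether (non-H) and (Cyc) characterize the Tchebotarev fields for $\M=\{0\}$ with no further hypothesis. We have proved this for the fields of theorem \ref{thm:hensel} and for all cyclically PAC fields. We can neither prove nor disprove it in general. A counter-example would have the following consequence.

\begin{proposition}
Suppose $K$ satisfies {\rm (non-H)} and {\rm (Cyc)} but is not Tchebotarev for $\M=\{0\}$. Then $K$ is infinite and has an algebraic extension $L$, with $\Gabs_L$ infinite and procyclic, that is neither PAC nor henselian.
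\end{proposition}

\begin{proof}
Finite fields are Tchebotarev, so $K$ is infinite. Pick $F/K(T)$ and an element $g\notin\Fr_0(F)$, of order $n$. By (Cyc), some $\sigma\in\Gabs_K$ has supernatural order divisible by $3n$. Let $L$ be its fixed field. By the Artin-Schreier theorem, $\Gabs_L$ is infinite. By theorem \ref{thm:hensel}, all non trivial valuations of $\overline K$ have finite stabilizers, so $L$ is not henselian.

Twist $V$ over $L$ by the character $\sigma\mapsto g$. An $L$-point of the twist would descend, together with the character, to a finite extension of $K$, giving $g\in\Fr_0(F)$. So $L$ is not PAC.
\end{proof}

We know no example of such a field $L$.

\subsection{Infinite extensions}
Over a $p$-adic field, \cite[corollary 3.4]{CD} shows that bounded local degrees force the Galois group to have finite exponent, provided the place is good. This proviso cannot be dropped either. Consider the Tate curves $\mathcal E_n=\mathbb G_m/p^{n\Zz}$ over $\Qq_p$. The composite map
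$$\mathcal E_n\to\mathcal E_1\to\mathcal E_1/\{\pm1\}=\Pp^1$$
is a regular Galois cover. Its group is dihedral of order $2n$, generated by $u\mapsto pu$ and $u\mapsto u^{-1}$. For $k/\Qq_p$ finite we have $\mathcal E_n(k)=k^\times/p^{n\Zz}$, which maps onto $\mathcal E_1(k)$. So the union of the function fields of the $\mathcal E_n$ has all its local degrees at most $2$, while its Galois group over $\Qq_p(T)$ has infinite exponent.

\end{document}
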